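\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sym}{sym}
\newcommand{\fr}{\mathfrak}
\newcommand{\bb}{\mathbb}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cS}{\mathcal S}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Einstein metrics on Stiefel manifolds in the stable range]{Homogeneous Einstein metrics on Stiefel manifolds in the stable range}
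\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of all invariant Einstein metrics on the real, complex and quaternionic Stiefel manifolds $V_k\bb F^n$, for every $k$ and all sufficiently large $n$. No additional symmetry is assumed. Each such metric singles out a semisimple subgroup $L$ of the unitary group of $\bb F^k$, up to conjugacy, and every $L$ occurs. The metrics belonging to $L$ correspond bijectively to the solutions of a small analytic perturbation of the Einstein--Klein--Gordon system $\Ric_\sigma=\sigma+\langle d\ph,d\ph\rangle$, $\Delta\ph=2\ph$ on $L$, which does not depend on $n$. We deduce that all these metrics are unstable and compute their volumes asymptotically. We solve the system when $L$ has rank one, and obtain new Einstein metrics for which the scalar field $\ph$ does not vanish.
\end{abstract}

\maketitle

\section{Introduction}

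An Einstein metric is a Riemannian metric whose Ricci tensor is a constant multiple of the metric. We refer to \cite{Be} and \cite{Wa} for the general theory. On a compact homogeneous space the Einstein condition for an invariant metric is algebraic, and variational methods often show that it has a solution (\cite{WZ}, \cite{BWZ}). It is much harder to describe all solutions, especially when the isotropy representation has equivalent summands, since the invariant metrics then cannot be diagonalized in a fixed basis.

The standard examples of this difficulty are the Stiefel manifolds $V_k\bb F^n$ of orthonormal $k$-frames in $\bb F^n$, where $\bb F=\bb R,\bb C$ or $\bb H$. The number of parameters of an invariant metric grows like $k^4$. The case $k=1$ of spheres was settled by W. Ziller \cite{Zi}. On $V_2\bb R^n$, $n\ge5$, the metric of S. Kobayashi \cite{Ko} is the only invariant Einstein metric up to scale, by work of A. Back and W.Y. Hsiang \cite{BH} and of M. Kerr \cite{Ke}. For $k\ge3$ the first examples on $V_k\bb R^n$ are due to A. Sagle \cite{Sa} and G. Jensen \cite{Je}.

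Further examples were found by requiring invariance under a subgroup of $\SO(k)$ large enough to make the metric diagonal. This method was introduced by A. Arvanitoyeorgos, V.V. Dzhepko and Yu.G. Nikonorov \cite{ADN}. Combining it with Gr\"obner bases, A. Arvanitoyeorgos, Y. Sakane and M. Statha \cite{ASS1} obtained two more metrics on $V_4\bb R^n$ and four more on $V_5\bb R^7$. Other real, quaternionic and complex Stiefel manifolds are treated in \cite{ASS2}, \cite{ASS3} and \cite{ASS4}. These are existence results, and they give no information about the metrics outside the chosen families (see the discussion in \cite{Ar}).

In this article we treat all invariant metrics, for arbitrary $k$ and for $n$ large in terms of $k$. Let $K$ be the unitary group of $\bb F^k$, so that $V_k\bb F^n$ is a principal $K$-bundle over a Grassmannian. For a connected semisimple subgroup $L\subset K$, possibly trivial, consider the system
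\begin{equation}\label{intro}
\Ric_\sigma=\sigma+\langle d\ph,d\ph\rangle,\qquad \Delta_\sigma\ph=2\ph .
\end{equation}
Here $\sigma$ is a left-invariant metric on $L$, and $\ph$ is a Hermitian $k\times k$ matrix, regarded as the function $p\mapsto p\ph p^{-1}$ on $L$. The system does not involve $n$. We prove the following for each $k\ge2$ and all large $n$.

\begin{enumerate}
\item Every invariant Einstein metric on $V_k\bb F^n$ determines a subgroup $L$, up to conjugacy. After normalization, its eigenvalues are of order $1/n$ along $L$, close to $2$ in the remaining directions of the fibre $K$, and close to $1$ horizontally. The rescaled metric along $L$ and the rescaled deviation of the horizontal part are close to a solution $(\sigma,\ph)$ of (\ref{intro}) (Theorem \ref{compactness}).
\item Modulo the natural symmetries, the Einstein metrics belonging to $L$ correspond bijectively to the solutions of an analytic perturbation of (\ref{intro}) of size $n^{-1/2}$ (Theorem \ref{main}).
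\item Every $L$ occurs, and every nondegenerate solution of (\ref{intro}) produces exactly one Einstein metric. All invariant Einstein metrics are unstable, and their volumes determine $\dim L$ (Corollary \ref{consequences}).
\end{enumerate}

For $\ph=0$ the system says that $\sigma$ is Einstein. Jensen's metrics and the metrics of \cite{ASS1} on $V_4\bb R^n$ arise in this way. The scalar field cannot be omitted, however. In Section \ref{rankone} we solve (\ref{intro}) when $L$ has rank one. This yields metrics with $\ph\ne0$ whenever $\dim_{\bb R}\bb F^k\ge5$, and a complete list of the Einstein metrics of largest volumes on $V_5\bb R^n$, $V_3\bb C^n$ and $V_2\bb H^n$.

We do not solve (\ref{intro}) for general $L$. That problem contains the classification of left-invariant Einstein metrics on compact Lie groups, which was only recently completed for $\SU(2)\times\SU(2)$ \cite{GQ}. Our lower bound for $n$ is not explicit, and we make no claim about finiteness of the set of Einstein metrics.

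Shrinking a metric along a subgroup is the idea behind \cite{Je} and \cite{DZ}, and the analysis of degenerating metrics through subalgebras goes back to \cite{WZ} and \cite{BWZ}. The compactness theorem of \cite{BWZ} and the curvature estimate of \cite{BLS} concern a fixed dimension, so our main task is to obtain estimates uniform in $n$. We take limits of Lie brackets as in \cite{La}. Systems similar to (\ref{intro}) appear in the Ricci flow coupled with harmonic maps \cite{Mu}.

\section{The Ricci tensor of a compact homogeneous space}

Let $G$ be a compact Lie group, $H$ a closed subgroup, $Q$ an $\Ad(G)$-invariant inner product on $\fr g$, and $\fr m=\fr h^\perp$. Given an invariant metric on $G/H$, choose a $Q$-orthonormal basis $\{e_i\}$ of $\fr m$ which diagonalizes it, with eigenvalues $x_i$. Put
\[
c_{ijm}=Q([e_i,e_j],e_m),\qquad \kappa_i=\sum_Z Q([Z,e_i],[Z,e_i]),\qquad r_i=\Ric(e_i,e_i)/x_i,
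\]
where $Z$ runs through a $Q$-orthonormal basis of $\fr h$. The Killing form satisfies $-B(e_i,e_i)=2\kappa_i+\sum_{j,m}c_{ijm}^2$. Hence \cite[Corollary 7.38]{Be} gives (compare \cite{PS})
\begin{equation}\label{ricci}
r_i=\frac{\kappa_i}{x_i}+\sum_{j<m}c_{ijm}^2\,\frac{x_i^2-(x_j-x_m)^2}{2x_ix_jx_m}.
\end{equation}
This formula for the diagonal entries needs no assumption on the isotropy representation.

By a \emph{triple} we mean a set of three distinct indices. We write $c^2$ for its squared structure constant and $x\le y\le z$ for its eigenvalues. Let
\[
\delta=z-x-y,\qquad p=2y+\delta,\qquad q=2x+\delta .
\]
Then $p\ge z$, $q\ge x$ and $p+q=2z$. The triple contributes $c^2\rho_x$, $c^2\rho_y$, $c^2\rho_z$ to the three corresponding numbers $r_i$, where
\[
\rho_x=-\frac{\delta q}{2xyz},\qquad \rho_y=-\frac{\delta p}{2xyz},\qquad \rho_z=\frac{pq}{2xyz}>0 .
\]
With $\delta_+=\max(\delta,0)$ we set
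\[
\Omega=\frac{\delta_+^2}{2xyz}+\frac1{2z}.
\]
Direct computation gives
\begin{equation}\label{sums}
\rho_x\le\frac{x}{2yz}\le\frac xy\,\Omega,\qquad \rho_x+\rho_y=-\frac{\delta}{xy},\qquad \rho_x+\rho_y+\rho_z=\frac{4xy-\delta^2}{2xyz}.
\end{equation}

\begin{lemma}\label{triple}
We have $x\rho_x+y\rho_y+z\rho_z\ge z\Omega$. If $0\le f_x\le f_y\le f_z\le1$, then $f_x\rho_x+f_y\rho_y+f_z\rho_z\ge-\Omega$.
\end{lemma}

\begin{proof}
If $\delta\le0$, the three numbers $\rho$ are nonnegative and $z\rho_z=pq/(2xy)\ge1/2=z\Omega$. Let $\delta>0$. Then
\[
x\rho_x+y\rho_y+z\rho_z=2+\frac{\delta pq}{2xyz}\ge z\Omega,
\]
because $p\ge z$ and $q\ge\delta$. Since $\rho_x,\rho_y<0$, the second sum is at least $f_z(\rho_x+\rho_y+\rho_z)$, which is at least $-\Omega$ by (\ref{sums}).
\end{proof}

The constant in the next lemma depends only on the number of distinct eigenvalues. This is the source of uniformity in $n$.

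\begin{lemma}\label{upper}
Suppose that the metric has $s$ distinct eigenvalues and that $r_i\le\Lambda$ for all $i$, where $\Lambda>0$. Then
\[
\sum_{\rm triples}c^2\Omega\le2^s\Lambda\dim\fr m,\qquad \sum_i\frac{\kappa_i}{x_i}\le2^s\Lambda\dim\fr m .
\]
\end{lemma}

\begin{proof}
Let $t_1>\dots>t_s$ be the eigenvalues, and let $\omega_a$ be the sum of $c^2\Omega$ over the triples with $z=t_a$. Multiply (\ref{ricci}) by $\min(x_i/t_a,1)$ and sum over $i$. By Lemma \ref{triple}, a triple contributes at least $0$, $c^2\Omega$ or $-c^2\Omega$, according as $z<t_a$, $z=t_a$ or $z>t_a$. Thus
\[
\omega_a\le\Lambda\dim\fr m+\omega_1+\dots+\omega_{a-1},
\]
and by induction $\sum_a\omega_a\le(2^s-1)\Lambda\dim\fr m$. Summing (\ref{ricci}) without weights gives $\sum\kappa_i/x_i\le\Lambda\dim\fr m+\sum_a\omega_a$.
\end{proof}

\section{Sequences of left-invariant metrics}

In this section $\fr k$ is the Lie algebra of a compact group, realized by real skew-symmetric matrices, and $Q$ is an invariant inner product on it. We consider sequences of $Q$-orthonormal bases $\{e_i\}$ of $\fr k$ and omit the index of the sequence.

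\begin{lemma}\label{almost}
Let $I_0$ be a fixed set of indices. Let $\xi$ and $\eta$ be the sums of $c^2$ over the triples having, respectively, three and exactly two indices in $I_0$. There is no sequence of bases with $\xi>0$, $\xi\to0$ and $\eta/\xi\to0$.
\end{lemma}

\begin{proof}
Suppose that there is one. We may assume that the bases converge, and that the numbers $c_{ijm}/\sqrt\xi$, $i,j,m\in I_0$, converge to a nonzero skew-symmetric tensor $\hat c_{ijm}$. For some $i$ the skew-symmetric matrix $(\hat c_{ijm})_{j,m}$ is nonzero. Hence there are a complex vector $(v_j)\ne0$ and a number $\omega\ne0$ with $\sum_j\hat c_{ijm}v_j=\omega v_m$. For $Y=\sum_{j\in I_0}v_je_j$ we obtain
\[
[e_i,Y]=\sqrt\xi\,\bigl(\omega Y+o(1)\bigr).
\]
Since $\tr(Y^{a-1}[e_i,Y])=0$ for all $a\ge1$, the limit $Y_\infty\ne0$ satisfies $\tr Y_\infty^a=0$ for all $a\ge 1$, so it is nilpotent. But the limits of the $e_j$, $j\in I_0$, are commuting skew-symmetric matrices, because $\xi,\eta\to0$. Thus $Y_\infty$ is also diagonalizable, a contradiction.
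\end{proof}

\begin{prop}\label{limit}
Consider a sequence of inner products on $\fr k$ whose eigenbases $\{e_i\}$ converge and whose eigenvalues $x_1\le x_2\le\cdots$ converge in $[0,\infty]$. Let $I$ be the set of $i$ for which $\lim x_i$ is finite, and let $I'$ be its complement. Suppose that the matrices of the Ricci tensors in the orthonormal bases $X_i=e_i/\sqrt{x_i}$ converge to a block diagonal matrix $R_I\oplus R_{I'}$, with $R_I$ positive definite and $R_{I'}$ positive semidefinite. Then:
\begin{enumerate}
\item[(i)] $\lim x_i>0$ for all $i$, and $R_{I'}=0$.
\item[(ii)] The vectors $\lim e_i$, $i\in I$, span a semisimple subalgebra $\fr l$, possibly zero. The metric on $\fr l$ with eigenvalues $\lim x_i$ has Ricci matrix $R_I$.
\item[(iii)] $c_{ijm}\sqrt{x_m}\to0$ for $i,j\in I$ and $m\in I'$.
\end{enumerate}
\end{prop}

\begin{proof}
We may pass to subsequences freely. By Lemma \ref{upper}, the sum $\sum c^2\Omega$ is bounded.

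Suppose that $x_1\to0$. Let $I_0\subset I$ consist of the indices for which $x_i/x_1$ stays bounded, the other ratios tending to infinity. We estimate $\sum_{i\in I_0}r_i$ by (\ref{sums}). The triples with one index in $I_0$ contribute at most $o(1)$ in total. For a triple with two such indices, $\rho_x+\rho_y\le-M/x_1$ with $M\to\infty$. For a triple with three, $\rho_x+\rho_y+\rho_z\le2/x_1$. In the notation of Lemma \ref{almost},
\[
\sum_{i\in I_0}r_i\le\frac{2\xi-M\eta}{x_1}+o(1).
\]
The left side has a positive limit, so $\xi>0$ and $\eta/\xi\to0$. Also $\xi=O(x_1)$, because $\Omega\ge1/(2z)$. This contradicts Lemma \ref{almost}. Hence the eigenvalues are bounded away from zero.

The structure constants in the basis $\{X_i\}$ are $C_{ij}^m=c_{ijm}\sqrt{x_m/(x_ix_j)}$. They are bounded, since $z\le\delta_++2y$ implies $z/(xy)\le4\Omega+8/x$. We may assume that they converge to the structure constants of a Lie algebra $\fr k_\infty$ with an orthonormal basis. The Ricci tensor is a polynomial in these constants. So the corresponding left-invariant metric on the simply connected group $K_\infty$ has Ricci matrix $R_I\oplus R_{I'}\ge0$.

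Boundedness of $C_{ij}^m$ gives $c_{ijm}\to0$ for $i,j\in I$, $m\in I'$. Thus $\fr l$ is a subalgebra of $\fr k$; let $\fr z$ be its centre. Let $\fr n\subset\fr k_\infty$ be spanned by the basis vectors with indices in $I'$. Since $C_{ij}^m\to0$ for $i\in I'$ and $m\in I$, it is an ideal, and $\fr k_\infty/\fr n\cong\fr l$. For $i,j\in I'$ the limit of $C_{ij}^m$ vanishes unless $m>\max(i,j)$, so $\fr n$ is nilpotent. By the Levi decomposition, $K_\infty$ is diffeomorphic to the product of a compact group and $\bb R^a$, where $a=\dim\fr n+\dim\fr z$.

By the splitting theorem \cite{CG}, a homogeneous manifold with nonnegative Ricci curvature is isometric to $M_0\times\bb R^{a'}$, where $M_0$ is homogeneous and contains no line, hence is compact. Comparing homotopy types gives $a'=a$. So the kernel of the Ricci tensor of $K_\infty$ has dimension at least $a$. This kernel is contained in $\fr n$, because $R_I$ is positive definite. It follows that $\fr z=0$, that $R_{I'}=0$, and that the left-invariant distribution $\fr n$ is tangent to the Euclidean factor.

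Consequently $\fr n^\perp$ is tangent to $M_0$ and is a subalgebra, which is (iii). As a metric Lie algebra it is isomorphic to $\fr l$ with the limit metric, and its Ricci matrix is $R_I$.
\end{proof}

\section{The Stiefel manifolds $V_k\bb F^n=\U(n,\bb F)/\U(n-k,\bb F)$}

Let $\U(n,\bb F)$ denote $\mathrm O(n)$, $\U(n)$ or $\Sp(n)$. We fix $k\ge2$, assume $N=n-k\ge3$, and put
\[
G=\U(n,\bb F),\qquad K=\U(k,\bb F),\qquad H=\U(N,\bb F),\qquad V=\bb F^k .
\]
All traces, determinants and dimensions are taken over $\bb R$. For matrices we write $\langle Y,Y'\rangle=\tr(Y^*Y')$ and $|Y|^2=\langle Y,Y\rangle$. On $\fr g$ we use $Q(X,Y)=-\frac12\tr XY$, and we identify bilinear forms on $\fr k$ with endomorphisms by means of $Q$. The space of Hermitian $k\times k$ matrices is denoted by $\cS$.

We have $\fr m=\fr k\oplus\fr p$, where $\fr p$ consists of the matrices
\[
\begin{pmatrix}0&Z\\-Z^*&0\end{pmatrix},\qquad Z\ \text{a $k\times N$ matrix over }\bb F .
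\]
The group $H$ acts trivially on $\fr k$, and $\fr p$ is the sum of $k$ copies of its standard representation. Hence an invariant metric is a pair $(g,A)$, where $g$ is any inner product on $\fr k$, and $A\in\cS$ is positive definite and acts on $\fr p$ by $Z\mapsto AZ$. Since $N\ge3$, the groups $\SO(n)$ and $\SU(n)$ have the same invariant metrics as $\mathrm O(n)$ and $\U(n)$. The group $K$ acts on the pairs $(g,A)$ by conjugation, and metrics in one orbit are isometric.

As a $K$-module, $\fr p$ is the sum of $N$ copies of $V$. On $\fr p$ we have $-B=2\lambda Q$, where
\[
\lambda=n-2,\quad n,\quad n+1\qquad\text{for}\quad\bb F=\bb R,\ \bb C,\ \bb H .
\]
Invariant Einstein metrics on $V_k\bb F^n$ have positive Einstein constant by Bochner's theorem, and we scale them so that this constant is $\lambda$. Let $\mathcal E_n$ be the set of these normalized metrics. Define two symmetric forms on $\fr k$ by
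\[
J_A(X,Y)=-\tfrac12\tr(A^{-1}XA^{-1}Y),\qquad T_A(X,Y)=\tr\bigl(A^{-1}[X,A]A^{-1}[Y,A]\bigr).
\]
Note that $J_A=Q$ when $A$ is the identity matrix $1$. In a real orthonormal eigenbasis of $A$, with eigenvalues $a_\mu=e^{u_\mu}$,
\begin{equation}\label{Tformula}
T_A(X,X)=\sum_{\mu,\nu}X_{\mu\nu}^2\frac{(a_\mu-a_\nu)^2}{a_\mu a_\nu}=2\sum_{\mu,\nu}X_{\mu\nu}^2\bigl(\cosh(u_\mu-u_\nu)-1\bigr).
\end{equation}

\begin{lemma}\label{scalar}
The scalar curvature of $(g,A)$ is
\[
S=S_K(g)+N\lambda\tr A^{-1}-\frac N2\tr(gJ_A)-\frac N4\tr(g^{-1}T_A),
\]
where $S_K(g)$ is the scalar curvature of the left-invariant metric $g$ on $K$.
\end{lemma}

\begin{proof}
For an orthonormal basis $\{Y_a\}$ of $\fr m$ we have \cite[Corollary 7.39]{Be}
\begin{equation}\label{besse}
S=-\frac12\sum_aB(Y_a,Y_a)-\frac14\sum_{a,b}\bigl\|[Y_a,Y_b]_{\fr m}\bigr\|^2 .
\end{equation}
The Killing form on $\fr p$ contributes $N\lambda\tr A^{-1}$. Since $[\fr p,\fr p]\subset\fr k\oplus\fr h$, the pairs of vectors in $\fr p$ contribute $-\frac N2\tr(gJ_A)$. On $\fr k$ we have $B(X,X)=B_{\fr k}(X,X)-N|X|^2$. So the remaining terms add up to
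\[
S_K(g)+\frac N2\sum_X\bigl(|X|^2-|A^{1/2}XA^{-1/2}|^2\bigr),
\]
where $X$ runs through a $g$-orthonormal basis of $\fr k$. By (\ref{Tformula}),
\begin{equation}\label{Tsecond}
T_A(X,X)=2|A^{1/2}XA^{-1/2}|^2-2|X|^2,
\end{equation}
and the lemma follows.
\end{proof}

From now on we use the notation
\[
\eps=1/\lambda,\qquad \theta=N/\lambda,\qquad \gamma=\lambda g,\qquad u=\log A,\qquad E=\tr(\gamma^{-1}T_A).
\]
Here $\theta=1-(\lambda-N)\eps$, and $\lambda-N$ does not depend on $n$. Let $\{e_i\}$ be a $Q$-orthonormal eigenbasis of $\gamma$ with eigenvalues $x_i$, and let $X_i=e_i/\sqrt{x_i}$.

The gradient of $S$ on the space of invariant metrics is $-\Ric$. Therefore $\mathcal E_n$ is the critical set of $S+\lambda(\log\det g+N\log\det A)$. After division by $\lambda$ and up to a constant, this function is
\begin{equation}\label{F}
F=S_K(\gamma)+\log\det\gamma-\frac{\theta\eps}2\tr(\gamma J_A)+N\Bigl(\tr(e^{-u}+u-1)-\frac E4\Bigr).
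\end{equation}

\begin{lemma}
The metric $(g,A)$ belongs to $\mathcal E_n$ if and only if
\begin{align}
\Ric_\gamma&=\gamma-\frac{\theta\eps}2\,\gamma J_A\gamma+\frac N4\,T_A,\label{V}\\
1-A^{-1}+W&=\tau .\label{H}
\end{align}
Here $\Ric_\gamma$ is the Ricci tensor of $(K,\gamma)$, and with $Y_i=A^{1/2}X_iA^{-1/2}$ and $\hat e_i=A^{-1/2}e_iA^{-1/2}$,
\[
\tau=\frac12\sum_i[Y_i,Y_i^*],\qquad W=\frac{\eps^2}2\sum_ix_i\,\hat e_i^*\hat e_i .
\]
In particular $\tr\tau=0$, $W\ge0$ and $\tr W=\eps^2\tr(\gamma J_A)$.
\end{lemma}

\begin{proof}
Variation of $\gamma$ in (\ref{F}) gives (\ref{V}). Now vary $A$ in the direction $A^{1/2}vA^{1/2}$, $v\in\cS$. The derivatives of $|Y_i|^2$ and $|\hat e_i|^2$ are $\langle[Y_i,Y_i^*],v\rangle$ and $-2\langle\hat e_i^*\hat e_i,v\rangle$. By (\ref{Tsecond}) the derivative of $E$ is $4\langle\tau,v\rangle$. Since $\tr(\gamma J_A)=\frac12\sum x_i|\hat e_i|^2$, the derivative of $F$ is $N\langle1-A^{-1}+W-\tau,v\rangle$.
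\end{proof}

We now write (\ref{intro}) algebraically. Let $\fr l\subset\fr k$ be a semisimple subalgebra, possibly zero, with connected group $L$ and normalizer $K_{\fr l}$ in $K$. For an inner product $\sigma$ on $\fr l$ with orthonormal basis $\{X_i\}$, and for $\ph\in\cS$, put
\[
\Delta_\sigma\ph=-\sum_i[X_i,[X_i,\ph]],\qquad T^\ph(X,Y)=\langle[X,\ph],[Y,\ph]\rangle .
\]
Let $\mathcal Z_{\fr l}$ be the set of solutions of
\begin{equation}\label{EKG}
\Ric_\sigma=\sigma+T^\ph|_{\fr l},\qquad \Delta_\sigma\ph=2\ph .
\end{equation}
It is the critical set of the $K_{\fr l}$-invariant function
\begin{equation}\label{Phi}
\Phi_{\fr l}(\sigma,\ph)=S_L(\sigma)+\log\det\sigma+2|\ph|^2-\langle\Delta_\sigma\ph,\ph\rangle .
\end{equation}

\begin{lemma}\label{Zcompact}
The set $\mathcal Z_{\fr l}$ is compact.
\end{lemma}

\begin{proof}
Let $T$ be the matrix of $T^\ph|_{\fr l}$ in a $\sigma$-orthonormal basis, so that $\tr T=2|\ph|^2$. Bochner's inequality $\int\Ric(df,df)\le\int|\Delta f|^2$ for $f(p)=p\ph p^{-1}$ gives $\tr T+\tr T^2\le4|\ph|^2=2\tr T$. Hence $2|\ph|^2=\tr T\le\dim\fr l$.

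Given a sequence of solutions, pass to a subsequence along which the eigenbases, the eigenvalues and $T$ converge. The diagonal entries of $T$ with index in $I'$ tend to zero, hence so do the corresponding rows, as $T\ge0$. So Proposition \ref{limit} applies, with $R_{I'}$ equal to the identity matrix. By part (i), $I'$ is empty and the eigenvalues have positive limits.
\end{proof}

\section{Estimates for Einstein metrics on $V_k\bb F^n$}

The letter $C$ denotes positive constants depending only on $k$ and $\bb F$, and $n$ is always assumed to be large.

\begin{prop}\label{estimates}
Every metric in $\mathcal E_n$ satisfies
\[
|u|^2\le C\eps,\qquad E\le C\eps,\qquad \eps\gamma\le(2+C\sqrt\eps)\,Q .
\]
\end{prop}

\begin{proof}
\emph{Step 1. The quantities $A^{-1}$ and $E$ are bounded.} The metric $(g,A)$ has at most $\dim\fr k+k$ distinct eigenvalues, and $\dim\fr m\le CN$. Thus both sums in Lemma \ref{upper} are at most $CN^2$. As an eigenbasis of $\fr p$ we use $N$ copies of a real eigenbasis of $A$. On $\fr p$ we have $\kappa_i=2\dim\fr h/\dim\bb F^N\ge N-1$. Hence $N(N-1)\tr A^{-1}\le CN^2$, that is, $\tr A^{-1}\le C$.

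Consider a triple formed by $e_i\in\fr k$ and the vectors with indices $\mu,\nu$ in one copy of $V$. It has $c^2=(e_i)_{\mu\nu}^2$ and eigenvalues $g_i=\eps x_i$, $a_\mu$, $a_\nu$, say with $a_\mu\ge a_\nu$. We claim that
\[
\frac{(a_\mu-a_\nu)^2}{a_\mu a_\nu g_i}\le\frac2{a_\nu}+8\Omega .
\]
If $a_\mu-a_\nu\le2g_i$, the left side is at most $2/a_\nu$. Otherwise $a_\mu$ is the largest eigenvalue and $\delta\ge(a_\mu-a_\nu)/2$, so the left side is at most $8\Omega$. Each such triple occurs in $N$ copies. By (\ref{Tformula}) we obtain $\tr(g^{-1}T_A)\le CN$, that is, $E\le C$.

\smallskip
\emph{Step 2. The matrix $A$ is bounded.} Let $\psi\in\cS$ be obtained by applying the function $a\mapsto\max(\log(a/4),0)$ to $A$. Extend it by zero to an $n\times n$ matrix, and consider the function $f(pH)=p\psi p^{-1}$ on $G/H$. Its mean is a real multiple of the identity with trace $\tr\psi$, so its variance is at least $(1-k/n)|\psi|^2$. Moreover,
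\[
|df|^2=\sum_i\frac{|[e_i,\psi]|^2}{g_i}+2N\tr(\psi^2A^{-1})\le\tr(g^{-1}T_A)+\frac N2|\psi|^2 .
\]
Here we used (\ref{Tformula}) and $(\psi_\mu-\psi_\nu)^2\le(u_\mu-u_\nu)^2$. By Lichnerowicz's estimate, the first positive eigenvalue of the Laplacian is at least $\lambda$. Thus
\[
\bigl(\lambda(1-k/n)-N/2\bigr)|\psi|^2\le CN .
\]
So $|\psi|\le C$, and together with Step 1 this gives $|u|\le C$.

\smallskip
\emph{Step 3. The form $\eps\gamma$ is bounded.} Let $x$ be the largest eigenvalue of $\gamma$ and $e$ a corresponding basis vector. By (\ref{ricci}) we have $\Ric_\gamma(e,e)\ge0$, as observed by Milnor \cite{Mi}. Then (\ref{V}) gives
\begin{equation}\label{top}
\frac{\theta\eps}2\,x^2J_A(e,e)\le x+\frac N4T_A(e,e).
\end{equation}
Since $u$ is bounded, $\eps x^2\le C(x+N)$. Hence $\eps x\le C$, and therefore $|W|\le C\eps$.

\smallskip
\emph{Step 4. The final bounds.} The number $4\langle\tau,u\rangle$ is the derivative of $E$ along $e^{su}$ at $s=1$. By (\ref{Tformula}) it is at most $CE$, since $u$ is bounded. Also $|u|^2\le C\langle1-e^{-u},u\rangle$. Pairing (\ref{H}) with $u$ we get $|u|^2\le C(E+\eps|u|)$. Using (\ref{H}) once more,
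\begin{equation}\label{utau}
|u|^2+|\tau|^2\le C(E+\eps^2).
\end{equation}

The space of positive definite matrices in $\cS$, with the metric $\tr(A^{-1}dA)^2$, has nonpositive sectional curvature. Let $f(p)=pAp^{-1}$ be the equivariant map from $(K,\gamma)$ to this space. It pulls the metric back to $T_A$, so $|df|^2=E$. Its tension field is equivariant, and by the formula for the derivative of $E$ it has norm $2|\tau|$. For a map from a closed manifold to a nonpositively curved one, the integrated Bochner formula \cite{ES} bounds $\int\Ric(df,df)$ by the squared $L^2$-norm of the tension field. Hence
\[
\tr(\gamma^{-1}\Ric_\gamma\gamma^{-1}T_A)\le4|\tau|^2 .
\]
Substitute (\ref{V}). By Steps 1 and 3 we have $\eps\tr(J_AT_A)\le CE$. Also $\tr\bigl((\gamma^{-1}T_A)^2\bigr)\ge E^2/\dim\fr k$. With (\ref{utau}) we obtain
\[
NE^2\le C(E+\eps^2).
\]
Thus $E\le C\eps$, and then $|u|^2\le C\eps$ by (\ref{utau}). Finally, $J_A(e,e)=1+O(\sqrt\eps)$ and $NT_A(e,e)\le C$, so (\ref{top}) gives $\eps x\le2+C\sqrt\eps$.
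\end{proof}

The \emph{defect} of a subspace $\fr s\subset\fr k$ is the largest distance from $[X,X']$ to $\fr s$, over unit vectors $X,X'\in\fr s$. It is a $K$-invariant Lipschitz function on the Grassmannian.

\begin{theorem}\label{compactness}
Every sequence of metrics in $\mathcal E_n$, with $n\to\infty$, has a subsequence for which there are a semisimple subalgebra $\fr l\subset\fr k$ and a solution $(\sigma,\ph)\in\mathcal Z_{\fr l}$ such that
\[
\gamma^{-1}\to\sigma^{-1}\oplus0,\qquad g\to0\oplus2Q,\qquad \tfrac12\sqrt N\log A\to\ph ,
\]
where the direct sums refer to $\fr k=\fr l\oplus\fr l^\perp$. The span of the eigenvectors of $\gamma$ with bounded eigenvalues converges to $\fr l$ and has defect $o(\sqrt\eps)$.
\end{theorem}

\begin{proof}
By Proposition \ref{estimates} we may assume that the ordered eigenbases converge, that each $x_i$ converges in $[0,\infty]$, that $\eps x_i\to y_i\in[0,2]$, and that $\frac12\sqrt N u\to\ph$. Then $J_A\to Q$ and $\frac N4T_A\to T^\ph$. By (\ref{V}),
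\[
\Ric_\gamma(X_i,X_j)=(1-y_i/2)\,\delta_{ij}+\frac N4T_A(X_i,X_j)+o(1).
\]
The matrix $\frac N4T_A(X_i,X_j)$ is positive semidefinite with bounded trace $NE/4$, so we may assume that it converges. If $x_i\to\infty$, its $i$-th diagonal entry tends to zero, hence so does its $i$-th row. If $x_i$ is bounded, then $y_i=0$. Thus Proposition \ref{limit} applies. It provides $\fr l$ and $\sigma$, the first equation in (\ref{EKG}), and the equality $y_i=2$ whenever $x_i\to\infty$. Part (iii) then gives the bound on the defect.

The vectors $X_i$ are now known to be bounded, so $Y_i=X_i+\frac12[u,X_i]+O(\eps)$. Hence (\ref{H}) becomes
\[
u=-\frac12\sum_i[X_i,[X_i,u]]+O(\eps).
\]
Multiply by $\frac12\sqrt N$ and let $n\to\infty$. Since $X_i\to0$ when $x_i\to\infty$, we obtain $\Delta_\sigma\ph=2\ph$.
\end{proof}

\section{The Einstein metrics on $V_k\bb F^n$ for large $n$}

There are finitely many $K$-conjugacy classes of semisimple subalgebras of $\fr k$. Indeed, there are finitely many compact semisimple Lie algebras of dimension at most $\dim\fr k$, and each has finitely many representations on $\bb F^k$ up to equivalence. We choose one subalgebra $\fr l$ in each class. By Lemma \ref{Zcompact} we can also choose a relatively compact, $K_{\fr l}$-invariant open neighbourhood $\mathcal U_{\fr l}$ of $\mathcal Z_{\fr l}$ in the space of pairs $(\sigma,\ph)$.

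Let $\fr q=\fr l^\perp$ and $t=\sqrt\eps$. Every invariant metric can be written in exactly one way as
\begin{equation}\label{coords}
\gamma(X+Y,X+Y)=\sigma(X,X)+t^{-2}h(Y-t\,bX,\,Y-t\,bX),\qquad A=\exp\bigl(2t\ph/\sqrt\theta\bigr),
\end{equation}
for $X\in\fr l$ and $Y\in\fr q$. Here $\sigma$ and $h$ are inner products on $\fr l$ and $\fr q$, $b\in\Hom(\fr l,\fr q)$, and $\ph\in\cS$.

\begin{theorem}\label{main}
Let $k\ge2$ and $\bb F=\bb R,\bb C$ or $\bb H$. For each $\fr l$ there are a $K_{\fr l}$-invariant function $\Phi_{\fr l,t}$ and $K_{\fr l}$-equivariant maps $b_t$, $h_t$, defined near the closure of $\mathcal U_{\fr l}$ for small $|t|$ and real analytic in $(\sigma,\ph,t)$, such that
\[
\Phi_{\fr l,0}=\Phi_{\fr l},\qquad b_0=0,\qquad h_0=2Q|_{\fr q},
\]
and the following holds. For all sufficiently large $n$ and $t=\lambda^{-1/2}$, formula {\rm(\ref{coords})} with $b=b_t(\sigma,\ph)$ and $h=h_t(\sigma,\ph)$ induces a bijection
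\[
\bigsqcup_{\fr l}\ \Crit\bigl(\Phi_{\fr l,t}|_{\mathcal U_{\fr l}}\bigr)/K_{\fr l}\ \longrightarrow\ \mathcal E_n/K .
\]
\end{theorem}

\begin{proof}
\emph{Step 1. The function $F$ extends analytically to $t=0$.} The map $\iota(X+Y)=X+t(bX+Y)$ is an isometry from $\sigma\oplus h$ to $\gamma$. Its inverse is $\iota^{-1}(Z)=Z_{\fr l}+t^{-1}Z_{\fr q}-bZ_{\fr l}$. Since $[\fr l,\fr l]\subset\fr l$ and $[\fr l,\fr q]\subset\fr q$, the bracket $\iota^{-1}[\iota\,\cdot\,,\iota\,\cdot\,]$ is a polynomial in $t$ and $b$. At $t=0$ it is
\[
[X+Y,X'+Y']_0=[X,X']+[X,Y']+[Y,X']+db(X,X'),
\]
where $db(X,X')=[X,bX']-[X',bX]-b[X,X']$. By (\ref{besse}), $S_K(\gamma)$ is analytic in all the variables, and its value at $t=0$ is
\[
S_L(\sigma)-\frac14\sum_{i,j}\|db(X_i,X_j)\|_h^2-\sum_i\bigl\|\sym_h(\ad X_i|_{\fr q})\bigr\|_h^2 .
\]
Here $\{X_i\}$ is a $\sigma$-orthonormal basis of $\fr l$, and $\sym_h$ denotes the $h$-symmetric part.

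Next, $\log\det\gamma=\log\det\sigma+\log\det h-\dim\fr q\,\log\eps$, and we discard the constant. The form $\eps\gamma$ is a polynomial in $t$ with value $0\oplus h$ at $t=0$. Also
\begin{equation}\label{inverse}
\gamma^{-1}=\begin{pmatrix}\sigma^{-1}&t\,\sigma^{-1}b^*\\ t\,b\sigma^{-1}&t^2(b\sigma^{-1}b^*+h^{-1})\end{pmatrix}.
\end{equation}
Finally, $N=\theta/t^2$, and both $\tr(e^{-u}+u-1)$ and $T_A$ vanish to second order at $u=0$. So (\ref{F}) defines a function $F_t(\sigma,\ph,b,h)$ which is analytic near $t=0$, and $F_0=\Phi_{\fr l}+\Psi$, where
\[
\Psi=-\frac14\sum_{i,j}\|db(X_i,X_j)\|_h^2-\sum_i\bigl\|\sym_h(\ad X_i|_{\fr q})\bigr\|_h^2+\log\det h-\frac12\tr h .
\]

\smallskip
\emph{Step 2. Elimination of $b$ and $h$.} Let $\mathcal B\subset\Hom(\fr l,\fr q)$ consist of the maps $X\mapsto[Z,X]$, $Z\in\fr q$, and let $\mathcal C$ be its $Q$-orthogonal complement. Whitehead's lemma $H^1(\fr l,\fr q)=0$ says that $d$ is injective on $\mathcal C$. We restrict $b$ to $\mathcal C$.

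For each $\sigma$, the function $\Psi$ has a nondegenerate maximum at $(b,h)=(0,2Q)$, with value independent of $\sigma$. Indeed, its first term is a negative definite quadratic form in $b$. Its second term is nonpositive and vanishes at $h=2Q$. The remaining terms have a nondegenerate maximum at $h=2Q$.

By the implicit function theorem, for $(\sigma,\ph)$ near the closure of $\mathcal U_{\fr l}$ and $|t|$ small, $F_t(\sigma,\ph,\cdot,\cdot)$ has a unique critical point $(b_t,h_t)$ in a fixed neighbourhood of $(0,2Q)$. It is analytic, and equivariant by uniqueness. We define
\[
\Phi_{\fr l,t}(\sigma,\ph)=F_t(\sigma,\ph,b_t,h_t)-\Psi(0,2Q).
\]
Its critical points correspond to the critical points of $F_t$ on the slice $\{b\in\mathcal C\}$ with $(b,h)$ in that neighbourhood.

\smallskip
\emph{Step 3. The slice is transverse to the $K$-orbits.} For a symmetric endomorphism $P$ of $\fr k$ near $P_0=\sigma^{-1}\oplus0$, let $\beta(P)\in\Hom(\fr l,\fr q)$ be the map whose graph is $P(\fr l)$. It depends smoothly on $P$, and $\beta(\gamma^{-1})=tb$ by (\ref{inverse}). The derivative at the identity of $p\mapsto\beta(p\cdot P_0)$, $p\in K$, sends $Z$ to the map $X\mapsto[Z,X]_{\fr q}$. Its image is $\mathcal B$, and its kernel is the Lie algebra of $K_{\fr l}$.

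Let $\fr c$ be a complement of this kernel. By the implicit function theorem:
\begin{itemize}
\item[($*$)] for $P$ near $P_0$ there is a unique small $Z\in\fr c$ with $\beta(\exp Z\cdot P)\in\mathcal C$, and $Z\to0$ as $P\to P_0$.
\end{itemize}
Moreover, the $K$-orbits are transverse to $\{\beta\in\mathcal C\}$ near $P_0$. By (\ref{inverse}) this applies, for small $t>0$, to the points found in Step 2. As $F$ is $K$-invariant, every critical point of $\Phi_{\fr l,t}$ in $\mathcal U_{\fr l}$ gives a critical point of $F$. So the map in the theorem is well defined.

\smallskip
\emph{Step 4. Surjectivity.} Suppose that for arbitrarily large $n$ some metric of $\mathcal E_n$ is not in the image. Apply Theorem \ref{compactness} to these metrics. After conjugation we may assume that $\fr l$ is a chosen representative, and by ($*$) that $\beta=\beta(\gamma^{-1})\in\mathcal C$. The coordinates $(\sigma,\ph)$ converge to a point of $\mathcal Z_{\fr l}$. Also $h=g|_{\fr q}\to2Q$ and $\beta\to0$. It remains to show that $b=\beta/t\to0$.

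Let $\fr l_n$ be the span of the eigenvectors of $\gamma$ with bounded eigenvalues. Since $\gamma^{-1}=O(t^2)$ on $\fr l_n^\perp$, the graph $\gamma^{-1}(\fr l)$ of $\beta$ is at distance $O(t^2)$ from $\fr l_n$. Its defect is therefore $o(t)$. On the other hand, for unit vectors $X,X'\in\fr l$ and $Z=[X+\beta X,X'+\beta X']$ we have
\[
Z_{\fr q}-\beta Z_{\fr l}=d\beta(X,X')+O(|\beta|^2).
\]
Since $d$ is injective on $\mathcal C$, this gives $|\beta|\le o(t)+C|\beta|^2$, so $b\to0$. By Step 2 the metrics lie in the image for large $n$, a contradiction.

\smallskip
\emph{Step 5. Injectivity.} Suppose that for arbitrarily large $n$ an element $p_n\in K$ carries a metric constructed from $\fr l$ to one constructed from $\fr l'$. Pass to a subsequence along which $p_n\to p$ and the coordinates $(\sigma,\ph)$ of both metrics converge. By (\ref{inverse}) we have $\Ad(p)\fr l=\fr l'$. Hence $\fr l'=\fr l$ and $p\in K_{\fr l}$. Write $p_n=p_n'\exp Z_n$, with $p_n'\in K_{\fr l}$, $Z_n\in\fr c$ and $Z_n\to0$. Since $K_{\fr l}$ preserves the slice, uniqueness in ($*$) gives $Z_n=0$ for large $n$. So $p_n\in K_{\fr l}$.
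\end{proof}

We call the conjugacy class of $\fr l$ the \emph{type} of the Einstein metric, and $(\sigma,\ph)$ its \emph{data}. As $n\to\infty$, the data approach $\mathcal Z_{\fr l}$ uniformly. For $\fr l=0$ we have $\Phi_{\fr l}=2|\ph|^2$, so there is exactly one metric of type $0$. It is $K$-invariant, and we denote its volume by $\vol_0$. For $\bb F=\bb R$ and $k\ge3$ it is the one of Jensen's metrics that has the larger fibre. For $\bb F=\bb R$ and $k=2$ there is no other type, in agreement with \cite{BH} and \cite{Ke}.

\begin{cor}\label{consequences}
For fixed $k\ge2$ and all sufficiently large $n$ the following hold.
\begin{enumerate}
\item[(a)] Every semisimple subalgebra of $\fr k$ is the type of some Einstein metric.
\item[(b)] Let $\mathcal O\subset\mathcal Z_{\fr l}$ be a compact $K_{\fr l}$-invariant submanifold along which the Hessian of $\Phi_{\fr l}$ is nondegenerate in the normal directions. Then there is an Einstein metric with data near $\mathcal O$. It is unique up to $K$ if $\mathcal O$ is a single $K_{\fr l}$-orbit.
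\item[(c)] If the data of metrics of type $\fr l$ converge to $(\sigma,\ph)$, then their volumes satisfy
\[
\Bigl(\frac{\vol}{\vol_0}\Bigr)^2=\Bigl(\frac{e^2}{2n}\Bigr)^{\dim\fr l}\det\sigma\ e^{2|\ph|^2}\,\bigl(1+o(1)\bigr).
\]
In particular, the metric of type $0$ is the unique one of largest volume in $\mathcal E_n$.
\item[(d)] Every invariant Einstein metric is unstable: on the invariant metrics of the same volume, the Hessian of the scalar curvature has a positive direction.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The pairs fixed by $L$ are those with $[\fr l,\ph]=0$ and $\sigma=-\sum s_aB_{\fr l_a}$, where the $\fr l_a$ are the simple ideals of $\fr l$. On this set, up to a constant,
\[
\Phi_{\fr l}=\sum_a\dim\fr l_a\Bigl(\frac1{4s_a}+\log s_a\Bigr)+2|\ph|^2 .
\]
The critical point $s_a=1/4$, $\ph=0$ is nondegenerate, so it persists for the restriction of $\Phi_{\fr l,t}$. Since $L$ is compact and $\Phi_{\fr l,t}$ is $L$-invariant, a critical point of the restriction is a critical point of $\Phi_{\fr l,t}$.

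(b) In an invariant tubular neighbourhood of $\mathcal O$, solve the critical point equations in the normal directions by the implicit function theorem. The critical points of $\Phi_{\fr l,t}$ near $\mathcal O$ then correspond to those of an invariant function on $\mathcal O$. Such a function has a critical point, and it is constant if $\mathcal O$ is an orbit.

(c) The squared volume is a fixed multiple of $\det g\,(\det A)^N$. We have $\det g=\eps^{\dim\fr l}\det\sigma\det h$ and $\det h\to2^{\dim\fr q}$. The trace of (\ref{H}) gives $\tr u=\frac12|u|^2-\tr W+O(\eps^{3/2})$, and $N\tr W=\theta\tr(gJ_A)\to2\dim\fr q$. Hence $N\log\det A\to2|\ph|^2-2\dim\fr q$. Dividing by the result for $\fr l=0$ gives the formula.

(d) Let $(\sigma,\ph)\in\mathcal Z_{\fr l}$ with $\fr l\ne0$. The trace of (\ref{EKG}) gives $S_L(\sigma)-\langle\Delta_\sigma\ph,\ph\rangle=\dim\fr l$, and $\tr\ph=0$. Therefore
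\[
\Phi_{\fr l}(e^s\sigma,\ph+s'1)=\dim\fr l\,(e^{-s}+s)+2s'^2\dim V+\text{const}.
\]
So the Hessian of $\Phi_{\fr l}$ is positive definite on a plane. This is also true for $\fr l=0$, since $\dim\cS\ge2$. By compactness it holds at all critical points of $\Phi_{\fr l,t}$, and hence of $F$, for large $n$. Such a plane contains a nonzero vector tangent to the metrics of constant volume, on which $F=S/\lambda+\text{const}$.
\end{proof}

As an illustration, consider the two metrics on $V_4\bb R^n$ found in \cite[Section 6]{ASS1}, and the estimates given there. For the first, $ng\to1/2$ on $\fr{so}(3)$ and $g\to2$ on its complement in $\fr{so}(4)$. It has type $\fr{so}(3)$, with $\sigma$ of constant curvature. For the second, $ng$ tends to $5/9$ and $5/3$ on these two subspaces. It has type $\fr{so}(4)$, and $\sigma$ is the nearly K\"ahler Einstein metric of $S^3\times S^3$. In both cases $\ph=0$.

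\section{The Stiefel manifolds $V_5\bb R^n$, $V_3\bb C^n$ and $V_2\bb H^n$}\label{rankone}

These are the smallest Stiefel manifolds for which a subalgebra of rank one carries a nonzero scalar field. We first solve (\ref{EKG}) for $\fr l\cong\fr{su}(2)$ and arbitrary $k$.

Let $\sigma_0=-\frac12B_{\fr l}$. A suitably oriented $\sigma_0$-orthonormal basis satisfies $[e_1,e_2]=e_3$ and its cyclic permutations. On a representation of spin $j$ we have $-\sum e_i^2=j(j+1)$. Let $\cS_{1/2}$ be the isotypic component of spin $1/2$ in $\cS$. It is a sum of copies of $\bb R^4$.

\begin{lemma}\label{su2}
For $\fr l\cong\fr{su}(2)$, the set $\mathcal Z_{\fr l}$ is the union of the point $(\frac12\sigma_0,0)$ and the possibly empty sphere
\[
\bigl\{(\tfrac38\sigma_0,\ph):\ \ph\in\cS_{1/2},\ |\ph|^2=\tfrac12\bigr\}.
\]
Along both, the Hessian of $\Phi_{\fr l}$ is nondegenerate in the normal directions.
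\end{lemma}

\begin{proof}
Choose the basis so that $\sigma$ is diagonal, with eigenvalues $x\le y\le z$ relative to $\sigma_0$. The Ricci tensor is then diagonal, with principal values $\rho_x,\rho_y,\rho_z$. At a solution $1\le\rho_x\le1/(2z)$ by (\ref{sums}), so $z\le1/2$. Hence $\Delta_\sigma\ge2j(j+1)\ge4$ on representations of spin $j\ge1$. As $\Delta_\sigma=0$ in spin $0$, we get $\ph\in\cS_{1/2}$.

On $\cS_{1/2}$ the operators $\ad e_i$ anticommute and have square $-1/4$. Thus $T^\ph|_{\fr l}=\frac14|\ph|^2\sigma_0$ and $\Delta_\sigma\ph=\frac14(1/x+1/y+1/z)\ph$. The first equation in (\ref{EKG}) becomes
\[
x\rho_x-x=y\rho_y-y=z\rho_z-z=\tfrac14|\ph|^2 .
\]
Now
\[
z\rho_z-x\rho_x=(z-x)\,\frac{(x+z-y)(x+y+z)}{2xyz},
\]
and the fraction is greater than $1/(2y)\ge1$. Hence $x=y=z$, and $\frac12-x=\frac14|\ph|^2$. Either $\ph=0$ and $x=1/2$, or $3/(4x)=2$, in which case $x=3/8$ and $|\ph|^2=1/2$. Conversely, these are solutions.

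To compute the Hessian, write $\sigma=x\,e^v$ relative to $\sigma_0$, with $v$ symmetric and traceless. Write $\ph=\ph_{1/2}+\ph'$, with $\ph_{1/2}\in\cS_{1/2}$ and $\ph'\perp\cS_{1/2}$. Up to a constant and terms of third order in $(v,\ph')$,
\[
\Phi_{\fr l}=\frac3{2x}+3\log x+\Bigl(2-\frac3{4x}\Bigr)|\ph_{1/2}|^2-\frac{4+|\ph_{1/2}|^2}{8x}\tr v^2+\sum_{j\ne1/2}\Bigl(2-\frac{j(j+1)}x\Bigr)|\ph_j|^2,
\]
where $\ph_j$ is the component of spin $j$. For $x=1/2$ and $x=3/8$ the last two terms are nondegenerate quadratic forms in $(v,\ph')$. At $x=1/2$, $\ph=0$ the first three terms have a nondegenerate minimum. On the sphere, their Hessian in the variables $x$ and $|\ph_{1/2}|^2$ has determinant $-(3/(4x^2))^2\ne0$.
\end{proof}

Write $Q|_{\fr l}=q_{\fr l}\,\sigma_0$, so that $q_{\fr l}=\frac12|e_1|^2$. By Corollary \ref{consequences}(c), a metric with limiting data $(x\sigma_0,\ph)$ satisfies
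\begin{equation}\label{volume}
(\vol/\vol_0)^2=\Bigl(\frac{e^2}{2n}\Bigr)^3\bigl(\nu+o(1)\bigr),\qquad\text{where}\quad\nu=(x/q_{\fr l})^3\,e^{2|\ph|^2}.
\end{equation}

\begin{theorem}
Let $n$ be sufficiently large.
\begin{enumerate}
\item[(a)] The Stiefel manifold $V_k\bb F^n$ admits at least $\lfloor(\dim_{\bb R}\bb F^k-1)/4\rfloor$ pairwise non homothetic invariant Einstein metrics whose limiting scalar field is nonzero.
\item[(b)] Up to scale and the action of $K$, the manifolds $V_5\bb R^n$, $V_3\bb C^n$ and $V_2\bb H^n$ have exactly five, four and five invariant Einstein metrics with $\dim\fr l\le3$. They are the metric of type $0$ and the metrics in the table below. They are pairwise non homothetic, and every other metric in $\mathcal E_n$ has smaller volume than each of them.
\end{enumerate}
\end{theorem}

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|c|c|}
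\hline
manifold & $\bb F^k$ as an $\fr{su}(2)$-module & $q_{\fr l}$ & $x$ & $|\ph|^2$ & $\nu$\\
\hline
$V_5\bb R^n$ & $\bb R^4\oplus\bb R$ & $1/2$ & $3/8$ & $1/2$ & $27e/64$\\
 & $\bb R^4\oplus\bb R$ & $1/2$ & $1/2$ & $0$ & $1$\\
 & $\bb R^3\oplus\bb R\oplus\bb R$ & $1$ & $1/2$ & $0$ & $1/8$\\
 & irreducible & $5$ & $1/2$ & $0$ & $1/1000$\\
\hline
$V_3\bb C^n$ & $\bb C^2\oplus\bb C$ & $1/2$ & $3/8$ & $1/2$ & $27e/64$\\
 & $\bb C^2\oplus\bb C$ & $1/2$ & $1/2$ & $0$ & $1$\\
 & irreducible & $2$ & $1/2$ & $0$ & $1/64$\\
\hline
$V_2\bb H^n$ & standard $\oplus$ trivial & $1/2$ & $3/8$ & $1/2$ & $27e/64$\\
 & standard $\oplus$ trivial & $1/2$ & $1/2$ & $0$ & $1$\\
 & standard $\oplus$ standard & $1$ & $1/2$ & $0$ & $1/8$\\
 & irreducible & $5$ & $1/2$ & $0$ & $1/1000$\\
\hline
\end{tabular}
\end{center}

\begin{proof}
(a) Let $m\ge1$ and $4m<\dim_{\bb R}\bb F^k$. Let $\fr{su}(2)$ act $\bb F$-linearly on $\bb F^k$ as the sum of $m$ copies of $\bb R^4=\bb C^2=\bb H$ and a nonzero trivial module. The off-diagonal block of $\cS$ has spin $1/2$, so the sphere in Lemma \ref{su2} is not empty. Corollary \ref{consequences}(b) gives an Einstein metric with data near it. Here $q_{\fr l}=m/2$, so by (\ref{volume}) different values of $m$ give different volumes. The Einstein constants are equal, so the metrics are not homothetic.

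(b) A semisimple subalgebra of dimension at most $3$ is zero or isomorphic to $\fr{su}(2)$. The conjugacy classes of the latter correspond to the nontrivial representations of $\fr{su}(2)$ on $\bb F^k$, and these are the ones in the table.

For the first representation of each manifold, $\cS_{1/2}$ is the off-diagonal block $\bb R^4$, and $L$ is transitive on its spheres. For the other representations, $-1\in\SU(2)$ acts on $\bb F^k$ as $\pm1$. It then acts trivially on $\cS$, so $\cS_{1/2}=0$. Thus each $\mathcal Z_{\fr l}$ consists of the nondegenerate orbits in the table. Theorem \ref{main} and Corollary \ref{consequences}(b) give the exact count.

For each manifold the numbers $\nu$ are distinct, and every other type has $\dim\fr l\ge6$. The remaining assertions follow from Corollary \ref{consequences}(c).
\end{proof}

The metric on $V_5\bb R^n$ in the first row of the table has a three-dimensional stabilizer in $\mathrm O(5)$, because $\dim K_{\fr l}=6$ and the orbit of its data is a $3$-sphere. By part (b), it is therefore not homothetic to any Einstein metric with the symmetries $\SO(4)$ or $\SO(2)\times\SO(3)$ considered in \cite{ASS1}.

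\begin{thebibliography}{ArSaSt4}

\bibitem[Ar]{Ar} A. Arvanitoyeorgos: {\it Progress on homogeneous Einstein manifolds and some open problems}, arXiv:1605.05886.

\bibitem[ArDzNi]{ADN} A. Arvanitoyeorgos, V.V. Dzhepko and Yu.G. Nikonorov: {\it Invariant Einstein metrics on some homogeneous spaces of classical Lie groups}, Canad. J. Math. 61 (2009) 1201--1213.

\bibitem[ArSaSt1]{ASS1} A. Arvanitoyeorgos, Y. Sakane and M. Statha: {\it New homogeneous Einstein metrics on Stiefel manifolds}, arXiv:1311.1579.

\bibitem[ArSaSt2]{ASS2} A. Arvanitoyeorgos, Y. Sakane and M. Statha: {\it Homogeneous Einstein metrics on Stiefel manifolds associated to flag manifolds with two isotropy summands}, arXiv:1810.01292.

\bibitem[ArSaSt3]{ASS3} A. Arvanitoyeorgos, Y. Sakane and M. Statha: {\it New homogeneous Einstein metrics on quaternionic Stiefel manifolds}, arXiv:1810.00655.

\bibitem[ArSaSt4]{ASS4} A. Arvanitoyeorgos, Y. Sakane and M. Statha: {\it Invariant Einstein metrics on $\SU(N)$ and complex Stiefel manifolds}, arXiv:2002.10359.

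\bibitem[BaHs]{BH} A. Back and W.Y. Hsiang: {\it Equivariant geometry and Kervaire spheres}, Trans. Amer. Math. Soc. 304 (1987) 207--227.

\bibitem[Be]{Be} A.L. Besse: {\it Einstein Manifolds}, Springer-Verlag, Berlin, 1987.

\bibitem[B\"oLaSi]{BLS} C. B\"ohm, R. Lafuente and M. Simon: {\it Optimal curvature estimates for homogeneous Ricci flows}, Int. Math. Res. Not. (2019) 4431--4468.

\bibitem[B\"oWaZi]{BWZ} C. B\"ohm, M. Wang and W. Ziller: {\it A variational approach for compact homogeneous Einstein manifolds}, Geom. Funct. Anal. 14 (2004) 681--733.

\bibitem[ChGr]{CG} J. Cheeger and D. Gromoll: {\it The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971) 119--128.

\bibitem[DAZi]{DZ} J.E. D'Atri and W. Ziller: {\it Naturally reductive metrics and Einstein metrics on compact Lie groups}, Mem. Amer. Math. Soc. 215 (1979).

\bibitem[EeSa]{ES} J. Eells and J.H. Sampson: {\it Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964) 109--160.

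\bibitem[GuQi]{GQ} S. Gu and W. Qi: {\it A complete classification of left-invariant Einstein metrics on $S^3\times S^3$}, arXiv:2609.06425.

\bibitem[Je]{Je} G. Jensen: {\it Einstein metrics on principal fibre bundles}, J. Differential Geom. 8 (1973) 599--614.

\bibitem[Ke]{Ke} M. Kerr: {\it New examples of homogeneous Einstein metrics}, Michigan Math. J. 45 (1998) 115--134.

\bibitem[Ko]{Ko} S. Kobayashi: {\it Topology of positively pinched K\"ahler manifolds}, T\^ohoku Math. J. 15 (1963) 121--139.

\bibitem[La]{La} J. Lauret: {\it Convergence of homogeneous manifolds}, J. London Math. Soc. 86 (2012) 701--727.

\bibitem[Mi]{Mi} J. Milnor: {\it Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976) 293--329.

\bibitem[M\"u]{Mu} R. M\"uller: {\it Ricci flow coupled with harmonic map flow}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012) 101--142.

\bibitem[PaSa]{PS} J.-S. Park and Y. Sakane: {\it Invariant Einstein metrics on certain homogeneous spaces}, Tokyo J. Math. 20 (1997) 51--61.

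\bibitem[Sa]{Sa} A. Sagle: {\it Some homogeneous Einstein manifolds}, Nagoya Math. J. 39 (1970) 81--106.

\bibitem[Wa]{Wa} M. Wang: {\it Einstein metrics from symmetry and bundle constructions: a sequel}, arXiv:1208.4736.

\bibitem[WaZi]{WZ} M. Wang and W. Ziller: {\it Existence and non-existence of homogeneous Einstein metrics}, Invent. Math. 84 (1986) 177--194.

\bibitem[Zi]{Zi} W. Ziller: {\it Homogeneous Einstein metrics on spheres and projective spaces}, Math. Ann. 259 (1982) 351--358.

\end{thebibliography}
\end{document}
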